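\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newcommand\AAA{\mathbb{A}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\calL{\mathcal{L}}
\newcommand\calO{\mathcal{O}}
\newcommand\kbar{\overline{k}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Degrees of \'etale covers of affine spaces]{Degrees of \'etale
covers of affine spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya showed that on a geometrically reduced projective variety of pure
dimension $n$ in characteristic $p$, some power of any ample line bundle
defines a finite map to $\PP^n$ which is \'etale over $\AAA^n$. We show that
every sufficiently large power does so, including those prime to $p$. For a
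variety of degree $d$ over any field, we give a threshold linear in $d$, and we
prove that linear growth is necessary. For curves we also find the best
constant: the least degree of such a map is at most $(3p-2)g/2+p+1$ in genus
$g \geq 2$, and for the general curve this is within $3p/2$ of the truth.
\end{abstract}

\maketitle

\section{Results}

Our first theorem strengthens \cite[Theorem~1]{ked2}, which in turn extends
\cite{ked1}. There the exponent $m$ below is some multiple of $p$, and no
bound on it is given.

\begin{theorem} \label{thm:main}
Let $k$ be a field of characteristic $p>0$, and let $\calL$ be an ample line
bundle on a geometrically reduced projective $k$-scheme $X$ of pure dimension
$n \geq 1$. Fix a closed subset $D$ with $\dim D<n$, and a finite set $S$ of
smooth closed points of $X \setminus D$. Write $H = \PP^n \setminus \AAA^n$.
Then for \emph{every} sufficiently large $m$, there is a finite $k$-morphism
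$f: X \to \PP^n$ such that:
\begin{enumerate}
\item[(a)] $f^* \calO(1) \cong \calL^{\otimes m}$;
\item[(b)] $f$ is \'etale over $\AAA^n$;
\item[(c)] $f(D) \subseteq H$;
\item[(d)] $f(S) \subseteq \AAA^n$.
\end{enumerate}
Suppose further that $\calL = \calO(1)$ for an embedding $X \subseteq \PP^N$ of
degree $d$, and that $D$ is cut out on $X$, as a set, by forms of degree $e$.
Then it is enough that
\begin{align*}
m &\geq p\,(d+e+n) && \text{if $k$ is infinite,} \\
m &\geq C_n\, p\,(d+e+\#S+p) && \text{if $k$ is finite.}
\end{align*}
Here $\#S$ counts geometric points, and $C_n$ depends only on $n$.
\end{theorem}

When $D$ is empty we may take $e=0$. The maps constructed in \cite{ked2} have
degree divisible by $p^n$, so they are of no use in trace arguments with
$p$-torsion coefficients. Theorem~\ref{thm:main} removes this restriction.

\begin{corollary} \label{cor:prime}
In Theorem~\ref{thm:main}, suppose that $X$ is geometrically integral and that
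$k$ is finite or algebraically closed. Then some nonempty open subset of
$X \setminus D$ containing $S$ is a finite \'etale cover of $\AAA^n$ of degree
prime to $p$.
\end{corollary}

The bounds of Theorem~\ref{thm:main} have the right order of growth in $d$ in
every dimension, even with $D$ and $S$ empty.

\begin{theorem} \label{thm:lower}
For each $n \geq 1$ there is $c_n>0$ with the following property. Let $k$ be
algebraically closed of characteristic $p \geq 3$, and let
$X \subset \PP^{n+1}$ be a general hypersurface of degree
$d \geq \max\{p, 24(n+2)\}$. If $f: X \to \PP^n$ is finite, \'etale over
$\AAA^n$, and $f^*\calO(1) \cong \calO(m)$, then $m \geq c_n\, p^{1/n} d$.
\end{theorem}

Linear growth is also necessary for $p=2$. Indeed, if $X$ is a union of $d$
general hyperplanes, then $f^{-1}(H)$ contains the singular locus, which forces
$m \geq d-1$. For curves we can be much more precise.

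\begin{theorem} \label{thm:curves}
Let $X$ be a smooth connected projective curve of genus $g \geq 2$ over an
algebraically closed field of characteristic $p>0$. Let $\beta(X)$ be the least
degree of a finite morphism $X \to \PP^1$ which is \'etale over $\AAA^1$. Then
\begin{align*}
\beta(X) &\leq \frac{3p-2}{2}\, g + p + 1 && \text{for every $X$,} \\
\beta(X) &\geq \frac{3p-2}{2}\, g - \frac{p}{2} + 1 && \text{for general $X$.}
\end{align*}
\end{theorem}

Two gaps remain. We do not determine $\beta$ of the general curve exactly.
For $n \geq 2$, we show that the optimal coefficient of $d$ has order between
$p^{1/n}$ and $p$, but we do not locate it further.

The idea of moving ramification to infinity by adding $p$-th powers goes back to
Abhyankar and Katz (see \cite{katz}). It underlies \cite{ked1, ked2} and
Achinger's affine variant \cite{ach}. On a curve it readily gives a bound of
order $pg$, so the content of Theorem~\ref{thm:curves} is the constant.
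Wakabayashi \cite{wak} has given effective Belyi theorems for curves in
characteristic $p$, and Bruce and Erman \cite{be} have given effective Noether
normalization over finite fields, with no condition on ramification. We know of
no earlier effective form of Theorem~\ref{thm:main} for $n \geq 2$.

\section{Effective Noether normalization}

We keep the notation of Theorem~\ref{thm:main}, with $X \subseteq \PP^N$. In
this section we produce a Noether normalization of controlled degree with one
\'etale fibre, together with an equation for its ramification. Over finite
fields, norms of linear forms will take the place of general hyperplanes.

Points and irreducible components are geometric, and forms have coefficients in
$k$, unless we say otherwise. We write $V(\cdot)$ for a zero set on $X$. The
symbol $C_n$ denotes a sufficiently large constant depending only on $n$, which
may change from one statement to the next.

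Given sections $s_0, \dots, s_n$ of a line bundle $\mathcal{N}$, their
\emph{Wronskian} $W(s)$ is the determinant with rows
$(s_i, \partial_1 s_i, \dots, \partial_n s_i)$, computed in \'etale coordinates
and a local trivialization. It is a section of
$\omega_X \otimes \mathcal{N}^{\otimes (n+1)}$ on the smooth locus. If the $s_i$
have no common zero, the map they define is \'etale exactly at the smooth points
where $W(s) \neq 0$. We have $W(hs) = h^{n+1} W(s)$, and
\begin{equation} \label{eq:wronskian}
W(u) = \det(a_{ij})^p\, W(s) \qquad \text{if } u_i = \textstyle\sum_j a_{ij}^p s_j.
\end{equation}

The first two lemmas are standard.

\begin{lemma} \label{lem:avoid}
Let $T$ be a finite set of irreducible closed subsets of $X_{\kbar}$.
\begin{enumerate}
\item[(a)] Let $\Lambda$ be a vector space of forms of one degree, whose base
locus contains no member of $T$. If $k \subseteq k' \subseteq \kbar$ and
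$\#k' > \#T$, then some element of $\Lambda \otimes k'$ vanishes identically on
no member of $T$.
\item[(b)] If $k$ is finite, $T$ is Galois-stable, and $2^\ell > \#T$, then
some form of degree $\ell$ vanishes identically on no member of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vector space over $k'$ is not a union of $\#T$ proper subspaces, whence (a).
For (b), apply (a) to linear forms over the extension of degree $\ell$, and take
the norm.
\end{proof}

\begin{lemma} \label{lem:project}
Let $T$ be a finite set of smooth points of $X$, and let $z_0, \dots, z_{n+1}$ be
general linear forms over $\kbar$. They map $X$ birationally onto a hypersurface
$F=0$ of degree $d$, with $F$ monic in $z_{n+1}$. Put
$F' = \partial F/\partial z_{n+1}$.
\begin{enumerate}
\item[(a)] The form $z_0 \cdots z_n F'$ vanishes at no point of $T$ and on no
component of $X$.
\item[(b)] For any form $s$, the product $F's$ agrees on $X$ with a form in
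$z_0, \dots, z_{n+1}$.
\item[(c)] The open set $X \setminus V(F')$ maps isomorphically to
$\{F=0,\, F' \neq 0\}$. In particular, the finite map $(z_0: \dots: z_n)$ is
\'etale on it.
\end{enumerate}
If $k$ is infinite, we may take the $z_i$ and $F$ over $k$.
\end{lemma}
\begin{proof}
Enlarge $T$ so that it meets every component. For general $z_i$, the map
$(z_0: \dots: z_n)$ is finite and is \'etale at $T$, and no $z_i$ has a zero in
$T$. Moreover, the center of the projection $\pi = (z_0: \dots : z_{n+1})$ misses
the join of $X$ with each $x \in T$, since that join has dimension at most $n+1$.
Thus the fibre of $\pi$ through $x$ is a single reduced point, and $\pi$ is an
isomorphism over a neighborhood of $\pi(x)$ in $\pi(X)$. This proves the first
assertion and (a).

Put $R = \kbar[z_0, \dots, z_n]$ and write $F(Z)/(Z - z_{n+1}) = \sum b_i Z^i$.
The homogeneous coordinate ring of $X_{\kbar}$ is reduced, finite over $R$, and
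generically \'etale over $R$. Lagrange interpolation gives
$F's = \sum \Tr(s b_i) z_{n+1}^i$, and the traces lie in $R$ because $R$ is
normal. This proves (b), and (c) follows by inverting $F'$.
\end{proof}

\begin{lemma} \label{lem:bertini}
Let $k = \FF_q$, and let $Z \subseteq \PP^N_k$ be reduced and closed, of pure
dimension $r \geq 1$. Let $G$ be a form over $\kbar$ vanishing on no component
of $Z$. Suppose that $\delta \geq \max\{2, \deg Z, \deg G, \#S\}$ and that
\[
C_r \log \delta \leq \ell_1, \dots, \ell_r \leq \delta.
\]
Then there are linear forms $\lambda_j$ over $\FF_{q^{\ell_j}}$ whose norms
$x_1, \dots, x_r$ have the following properties.
\begin{enumerate}
\item[(a)] No $x_j$ has a zero in $S$.
\item[(b)] At each common zero of the $x_j$ on $Z$, the scheme $Z$ is smooth,
the $x_j$ are local parameters, $G \neq 0$, and exactly one of the $\ell_j$
conjugate factors of each $x_j$ vanishes.
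\end{enumerate}
\end{lemma}
\begin{proof}
Let $R(\lambda_0, \dots, \lambda_r)$ be the Chow form of $Z$; it has degree
$\deg Z$ in each linear form $\lambda_j$. Fix general linear forms $\mu, \nu$
over $\kbar$. Let $P(\lambda_1, \dots, \lambda_r)$ be the product of
\begin{itemize}
\item the leading coefficient and the discriminant of
$R(\mu + t \nu, \lambda_1, \dots, \lambda_r)$ as a polynomial in $t$;
\item the Chow form of the cycle cut on $Z$ by $G$;
\item the values $\lambda_j(x)$ for all $j$ and all $x \in S$.
\end{itemize}
Then $P$ is a nonzero polynomial of degree at most $4\delta^2$ in each
$\lambda_j$. Where $P \neq 0$, the $\lambda_j$ cut $Z$ in $\deg Z$ distinct
points, none of which lies on $G=0$. These points have intersection multiplicity
one, so they are smooth points at which the $\lambda_j$ are local parameters
\cite[Proposition~7.2]{ful}.

Write $\lambda^{[i]}$ for the result of raising the coefficients of $\lambda$ to
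the power $q^i$. For $0 < i \leq \ell_j/2$, put
\[
P_{ij} = R(\lambda_j^{[i]}, \lambda_1, \dots, \lambda_r).
\]
This has degree at most $\delta(1 + q^{\ell_j/2})$ in $\lambda_j$ and at most
$\delta$ in the other forms. To see that it is nonzero, fix the other forms so
that they cut $Z$ in a curve. For a point $x$ of this curve, the equations
$\lambda_j(x) = \lambda_j^{[i]}(x) = 0$ amount to two independent linear
conditions on $\lambda_j$, except at the finitely many $x \in \PP^N(\FF_{q^i})$,
where they amount to one. So a general $\lambda_j$ satisfies them for no $x$.

It suffices to make $P$ and all the $P_{ij}$ nonzero at every tuple of conjugates
$(\lambda_1^{[i_1]}, \dots, \lambda_r^{[i_r]})$. Indeed, given two of the factors
of $x_j$, one is obtained from the other by applying $[i]$ for some
$0 < i \leq \ell_j/2$. This imposes at most $\delta^r(1 + r\delta)$ conditions.
Choose the $\lambda_j$ independently and uniformly at random; then each tuple of
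conjugates is also uniformly distributed. By the Schwartz--Zippel lemma, applied
to one $\lambda_j$ at a time, each condition fails with probability at most
$\sum_j 4 \delta^2 q^{-\ell_j/2}$. For $C_r$ large, the total probability of
failure is less than $1$.
\end{proof}

By a \emph{frame of type $(a,l)$}, we mean sections $s_0, \dots, s_n$ of
$\calL^{\otimes a}$ and $\tau$ of $\calL^{\otimes l}$ such that:
\begin{enumerate}
\item[(i)] the $s_i$ have no common zero, and the map they define is \'etale on
$X \setminus V(\tau)$;
\item[(ii)] $s_0, \dots, s_{n-1}$ have no common zero on $V(\tau)$;
\item[(iii)] $\tau$ vanishes on $D$, and $s_0 \tau$ has no zero in $S$.
\end{enumerate}

\begin{lemma} \label{lem:frame}
There is a frame of type $(a,l)$, consisting of forms, in each of the following
cases:
\begin{enumerate}
\item[(a)] $k$ is infinite, $a \geq 1$ is prime to $p$, and $l \geq d+e+n$;
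\item[(b)] $k$ is finite, $a \geq C_n(d+e+\#S)$, and $l \geq (2n+8)a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma~\ref{lem:project} with $T=S$. Choose a form $G$ of degree $e$
vanishing on $D$, but at no point of $S$ and on no component of $X$. Put
$\tau = z_0^j z_1 \cdots z_n F' G$, with $j \geq 1$ chosen so that
$\deg \tau = l$. The finite map $\phi = (z_0^a: \dots: z_n^a)$ is \'etale off
$V(\tau)$. Pick a $k$-point $o$ of $\PP^n$ outside $\phi(V(\tau) \cup S)$, and a
hyperplane through $o$ missing $\phi(S)$. Choose coordinates on $\PP^n$ in which
$o = (0: \dots: 0: 1)$ and the first coordinate defines that hyperplane. Their
pullbacks are the required $s_i$.

(b) We first construct $s_1, \dots, s_n$. By Lemmas~\ref{lem:avoid}
and~\ref{lem:project}, some form $G$ over $\kbar$ of degree at most $d+e$ vanishes
on $D$ and on the singular locus, but on no component of $X$. Apply
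Lemma~\ref{lem:bertini} to $X$ and $G$, with $\delta = a$. We obtain a form $y$ of
degree $a - 2\#S$ with no zero in $S$, and forms $x_1, \dots, x_{n-1}$ of degree
$a$, which together cut $X$ transversely in a finite set $Y_0$ disjoint from
$V(G)$. Since $\#Y_0 \leq da^n < 2^a$, Lemma~\ref{lem:avoid} gives a form $x_n$ of
degree $a$ with no zero in $Y_0$.

Forms of degree $2\#S$ realize arbitrary first-order jets along $S$. We can
therefore choose forms $b_i$ of that degree so that
\[
s_i = x_i + b_i y \qquad (i = 1, \dots, n)
\]
vanish on $S$ and are local parameters at each of its points.

Next we construct $s_0$. Let $\Gamma \subseteq X$ be the subscheme defined by
$s_1, \dots, s_{n-1}$. It meets $V(y)$ in $Y_0$. Hence $\Gamma$ has pure dimension
one, and each of its components contains a point of $Y_0$, at which $\Gamma$ is
smooth and $G s_n \neq 0$. Away from $V(G)$, the curve $\Gamma$ is a generically
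reduced local complete intersection, so it is reduced there. Apply
Lemma~\ref{lem:bertini} to $\Gamma_{\mathrm{red}}$ and $Gs_n$, with
$\delta = a^{n+1}$. We obtain a form $s_0$ of degree $a$ with no zero in $S$, which
is the norm of a linear form $\lambda$ over the extension $k'/k$ of degree $a$.
Put $Y = V(s_0, \dots, s_{n-1})$. At each point of $Y$ we have $G s_n \neq 0$, and
$s_0, \dots, s_{n-1}$ are local parameters on $X$. Thus the $s_i$ have no common
zero, $Y$ misses $D$, and $W(s)$ has no zero in $S \cup Y$.

It remains to construct $\tau$. Let $B$ be the union of $D$ and the locus where
$(s_0: \dots: s_n)$ is not \'etale. Apply Lemma~\ref{lem:project} with
$T = S \cup Y$, and express $F' s_i$ as a form $s_i'$ in $z_0, \dots, z_{n+1}$.
Writing $\partial_j = \partial/\partial z_j$, let $J$ be the determinant with rows
\[
(0, \partial_1 F, \dots, \partial_{n+1} F), \qquad
(s_i', \partial_1 s_i', \dots, \partial_{n+1} s_i') \quad (i = 0, \dots, n).
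\]
Where $z_0 = 1$ and $F' \neq 0$, column operations give
$J = \pm (F')^{n+2} W(s)$. Multiply $z_0 F' J$ by a general form of degree $e$
over $\kbar$ vanishing on $D$. The product vanishes on $B$, has no zero in
$S \cup Y$, and has degree
\[
l_0 \leq (n+2)(a+d) + d + e \leq (2n+5)a.
\]
Since $k$ is perfect, it follows that the space $\Lambda$ of forms over $k$ of
degree $l_0$ vanishing on $B$ has no base point in $S \cup Y$.

By interpolation on $S$, some combination $\tau_S$ of elements of $\Lambda$, with
forms of degree $a-1$ as coefficients, has no zero in $S$. By
Lemma~\ref{lem:avoid}, some $G_1 \in \Lambda \otimes k'$ has no zero in $Y$. Put
$\tau_Y = \Tr_{k'/k}(G_1 s_0/\lambda)$. At each point of $Y$, exactly one term of
this trace is nonzero. Hence $s_0 \tau_S + s_n \tau_Y$ vanishes on $B$, has no zero
in $S \cup Y$, and has degree at most $(2n+7)a$. As $\#(S \cup Y) < 2^a$,
Lemma~\ref{lem:avoid} lets us multiply it by a form with no zero in $S \cup Y$ so
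as to reach degree $l$. The result is $\tau$.
\end{proof}

\section{Differentials and covers of the line}

In this section $k$ is algebraically closed. We need one lemma to bound families
of covers and another to construct covers. The first is a local deformation
count, of a kind familiar for Galois covers (compare \cite{pries}).

\begin{lemma} \label{lem:hurwitz}
Fix $g$ and $\nu$, and put $r = 2g-2+2\nu$. Consider the maps of degree $\nu$ from
smooth connected projective curves of genus $g$ to $\PP^1$ which are \'etale over
$\AAA^1$. They all occur in a family over a Deligne--Mumford stack of finite type
and of dimension at most $r/p$.
\end{lemma}
\begin{proof}
Mark the points $P_i$ above $\infty$. There are finitely many possibilities for
their ramification indices $e_i$ and different exponents $\delta_i$, and
$\sum \delta_i = r$. For each possibility, take the stack of pointed maps
$(C, P_i, f)$ with $f^*\infty = \sum e_i P_i$ and with ramification divisor
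$\sum \delta_i P_i$, both equalities being imposed scheme-theoretically. It is
locally closed in a stack of stable maps. It is Deligne--Mumford because a
generically \'etale map has no infinitesimal automorphisms.

The first-order deformations of a pointed map $(C,P_i,f)$ are the sections of the
torsion sheaf $f^* T_{\PP^1}/T_C(-\sum P_i)$. Concretely, let $z$ be a uniformizer
at $P_i$ and write the deformed function $1/f$ as $\phi(z) + \epsilon \psi(z)$, with
the marked point at $z=0$. Then the component at $P_i$ is $\psi$ modulo
$z^{\delta_i+1}$. On our stack, $\psi(0)=0$ and $z^{\delta_i}$ divides $\psi'$. So
modulo $z^{\delta_i+1}$, the series $\psi$ involves only the powers $z^j$ with
$p \mid j$ and $0 < j \leq \delta_i$. The tangent space thus has dimension at most
$\sum \delta_i/p$.
\end{proof}

The rank two bundle in the next proof is a dormant indigenous bundle in the sense
of Mochizuki \cite{moc}, or more precisely its Frobenius descent. We use the
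description of Joshi and Pauly \cite{jp}.

\begin{lemma} \label{lem:exact}
On any smooth connected projective curve $X$ of genus $g \geq 2$, there is a
rational function $f_0$ with $df_0 \neq 0$ and
\[
\divi(df_0) = pC - 2\Gamma,
\]
where $C$ is a divisor with $0 < \deg C \leq g$ and $\Gamma$ is a reduced
effective divisor.
\end{lemma}
\begin{proof}
Let $\Phi$ be the absolute Frobenius of $X$, and let $M$ be a line bundle of degree
$1-g$. Then $\Phi_* M$ has a subsheaf $E$ of rank $2$ and degree $0$. For $p=2$ we
take $E = \Phi_* M$. For $p>2$ this is \cite[Proposition~2.3.2]{jp}, a consequence
of Hirschowitz's bound on subbundles.

The rule $v \wedge w \mapsto v\,dw - w\,dv$ defines a map
$\Phi^* \det E \to M^{\otimes 2} \otimes \omega_X$. It is nonzero, because the
ratio of two independent sections of $E$ is not a $p$-th power. Both sides have
degree $0$, so it is an isomorphism.

By Nagata's theorem \cite{nag}, any rank two bundle $E$ on $X$ has a line
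subbundle $A$ with $\deg E - 2 \deg A \leq g$. Let $\Gamma$ be the divisor of the
nonzero map $\Phi^* A \to M$. A local generator $v$ of $A$ extends to a local basis
$v,w$ of $E$, for which $v\,dw - w\,dv$ is a unit. So $v$ has no multiple zero as a
section of $M$, and $\Gamma$ is reduced.

Now take independent rational sections $v$ of $A$ and $w$ of $E$, and let
$f_0 = w/v$ be their ratio as sections of $M$. Since
$df_0 = (v\,dw - w\,dv)/v^2$, the stated formula holds with
$C = \divi_{\det E}(v \wedge w) - 2 \divi_A(v)$. Finally,
$\deg C = -2\deg A \leq g$, and $p \deg C = 2g-2+2\deg \Gamma > 0$.
\end{proof}

\section{Proofs of the theorems}

In the construction of \cite{ked2}, the equation of $f^{-1}(H)$ is a $p$-th power,
which forces $p \mid m$. We instead multiply a frame by a triangular matrix of
$p$-th powers. The simplest instance is Abhyankar's map $x \mapsto x^p + x^{-1}$,
of degree $p+1$.

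\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose we are given a frame of type $(a,l)$ and sections $t_1, \dots, t_n$ of
$\calL^{\otimes l}$ satisfying the following condition.
\begin{enumerate}
\item[($*$)] For $r \leq n$, any $r$ members of the list
$s_0, \dots, s_{n-1}, t_1, \dots, t_n$ cut $V(\tau)$ in dimension at most $n-1-r$.
\end{enumerate}
Define sections of $\calL^{\otimes (a+pl)}$ by
\begin{align*}
u_0 &= \tau^p s_0, \\
u_i &= \tau^p s_i + t_i^p s_{i-1} \qquad (i = 1, \dots, n).
\end{align*}
Off $V(\tau)$, the $u_i$ are obtained from the $s_i$ by an invertible matrix, so
they have no common zero there. At a common zero on $V(\tau)$, all the products
$t_i s_{i-1}$ would vanish, which contradicts ($*$) for $r=n$. The $u_i$ therefore
define a morphism $f: X \to \PP^n$, which is finite because $\calL$ is ample. By
\eqref{eq:wronskian} we have $W(u) = \tau^{p(n+1)} W(s)$, so $f$ is \'etale off
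$V(\tau)$. Taking $H$ to be the hyperplane $u_0=0$, we obtain (a)--(d) with
$m = a+pl$.

By (ii), the sections $s_0, \dots, s_{n-1}$ by themselves satisfy ($*$). So ($*$)
holds provided that each $t_i$ in turn vanishes identically on no component of any
locus cut on $V(\tau)$ by a set of earlier members of the list. We now make these
choices, starting with the effective statements.

Suppose that $k$ is finite. Choose the least $a \equiv m \pmod p$ allowed by
Lemma~\ref{lem:frame}(b), and put $l = (m-a)/p$. For a suitable constant in the
theorem, $l \geq (2n+8)a$, so a frame of type $(a,l)$ exists. By B\'ezout's theorem,
each $t_i$ has at most $4^n d\, l^n < 2^l$ components to avoid, so
Lemma~\ref{lem:avoid}(b) provides it.

Suppose that $k$ is infinite. If $p \nmid m$, write $m = a+pl$ with $0<a<p$. Then
$l \geq d+e+n$, so Lemma~\ref{lem:frame}(a) gives a frame, and general $t_i$
satisfy ($*$). If $p \mid m$, the construction of \cite{ked2} already suffices.
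With $z_i, F', G$ as in the proof of Lemma~\ref{lem:frame}(a), put
$t = z_0^j F' G$, where $j \geq 1$ is chosen so that $\deg t = m/p$. Take forms
$t_1, \dots, t_n$ of degree $m/p$ with no common zero on $V(t)$, and put $u_0 = t^p$
and $u_i = t^p z_i/z_0 + t_i^p$. These have no common zero, and
$d(u_i/u_0) = d(z_i/z_0)$, so (a)--(d) hold.

Finally, let $\calL$ be any ample line bundle. It is enough to treat one residue
class of $m$ modulo $p$. Choose $c$ in that class with $\calL^{\otimes c}$ very
ample. Applying Lemma~\ref{lem:frame} to $\calL^{\otimes c}$ with
$a \equiv 1 \pmod p$, we get a frame $s_0, \dots, s_n, \tau_0$ for $\calL$ whose
$s_i$ are sections of $\calL^{\otimes ca}$. By Serre vanishing, every large power
of $\calL$ has a section avoiding a given finite set of closed points. So we can
choose in turn, for $i = 0, \dots, n$, sections $\alpha_i, \beta_i$ of two
consecutive positive powers of $\calL$, in such a way that
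$\tau = \tau_0 \alpha_0 \beta_0$ still gives a frame and the
$t_i = \alpha_i \beta_i$ satisfy ($*$). These conditions depend only on zero sets.
For every large $l$, we can replace the $\alpha_i$ and $\beta_i$ by positive powers
so that $\tau$ and all the $t_i$ become sections of $\calL^{\otimes l}$. The
exponents $ca+pl$ then account for all large $m \equiv c \pmod p$.
\end{proof}

For smooth $X$ there is a variant in which $d$ does not appear. If $k$ is infinite,
$\calL$ is very ample and $D$ is empty, then we can achieve
\[
f^* \calO(1) \cong \omega_X^{\otimes p} \otimes \calL^{\otimes m}
\qquad \text{for every } m \geq p(2n+2).
\]
To see this, replace $F'$ by $W(z_0, \dots, z_n)$ in the definitions of $\tau$ and
$t$, and take the $t_i$ to be general sections of
$\omega_X \otimes \calL^{\otimes \lfloor m/p \rfloor}$. This bundle is globally
generated, because the Wronskians of linear forms generate
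$\omega_X \otimes \calL^{\otimes (n+1)}$.

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Embed $X$ in projective space with degree $d$. Choose a smooth closed point
$x \notin D \cup S$ of degree prime to $p$; for finite $k$, the Lang--Weil estimates
provide one. Blow up $x$, with exceptional divisor $E$. For $c$ a large multiple of
$p$, the bundle $\calO(c)(-E)$ is ample, and its top self-intersection
$c^n d - \deg x$ is prime to $p$. Apply Theorem~\ref{thm:main} to this bundle, with
$D \cup E$ in place of $D$ and with $p \nmid m$. Then $f^{-1}(\AAA^n)$ is an open
subset of $X \setminus D$ containing $S$, and $\deg f = m^n(c^n d - \deg x)$.
\end{proof}

For Theorem~\ref{thm:lower}, we show that when $m$ is small, the preimage of a line
depends on too few parameters to lie on a general hypersurface.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $m$. Suppose that $X$ is a smooth hypersurface of degree $d$ admitting such an
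$f$, which is then given by forms of degree $m$. Let $C$ be the preimage of a fixed
line not contained in $H$. It is a complete intersection of type
$(d, m, \dots, m)$ in $\PP^{n+1}$, of degree $\Delta = m^{n-1} d$, with dualizing
sheaf $\calO(d + (n-1)m - n - 2)$. It is generically \'etale over the line, hence
reduced. So the number $h = h^0(\calO_C(d))$ of conditions that $C$ imposes on forms
of degree $d$ depends only on $n,d,m$.

The normalization $C'$ of $C$ is a cover of $\PP^1$ of degree $m\Delta$, possibly
disconnected, and \'etale over $\AAA^1$. Its ramification divisor has degree
\[
2m\Delta - 2\chi(\calO_{C'}) \leq 2m\Delta - 2\chi(\calO_C)
\leq \Delta\,(d + (n+1)m).
\]
Given this cover, there are finitely many choices for $\calO_{C'}(1)$, since its
$m$-th power is known. This bundle has positive degree on each component, so its
space of sections has dimension at most $2\Delta$. The map $C' \to \PP^{n+1}$ is
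given by $n+2$ such sections. Applying Lemma~\ref{lem:hurwitz} to the components of
$C'$, we see that all the possible curves $C$ lie in finitely many families of
dimension at most
\[
\mu = \Delta \left( \frac{d + (n+1)m}{p} + 2n+4 \right).
\]
If $h > \mu$, a general hypersurface of degree $d$ contains none of them. As only
finitely many $m$ have to be excluded, it suffices to deduce the theorem from the
inequality $h \leq \mu$.

By Riemann--Roch, $h \geq \Delta(d - (n-1)m)/2$. Since $p \geq 3$, we obtain
$d/6 \leq nm + 2n+4$. Since $d \geq 24(n+2)$, it follows that $d \leq 12nm$. Hence
the ideal of $C$ has no nonzero element of degree
$j = \lceil d/(12n) \rceil - 1$. The Hilbert function of $C$ is nondecreasing, so
\[
h \geq \binom{j+n+1}{n+1} \geq \frac{1}{(n+1)!} \left( \frac{d}{12n} \right)^{n+1}.
\]
On the other hand, $p \leq d \leq 12nm$ gives $\mu \leq C_n m^n d/p$. Together these
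yield $m \geq c_n p^{1/n} d$.
\end{proof}

For Theorem~\ref{thm:curves}, we modify the differential of Lemma~\ref{lem:exact}
so that it has a single zero, and then give its primitive a pole at that point.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Take $f_0, C, \Gamma$ as in Lemma~\ref{lem:exact}, and fix a point
$P \notin \Gamma$. Let $j$ be the least integer such that $jP - C$ is linearly
equivalent to an effective divisor $B$. Then $h^0(B-P) = 0$, so $h^0(B) = 1$,
$P \notin B$, and $h^1(B) = g - \deg B$. After multiplying $f_0$ by a $p$-th power,
we have
\[
\divi(df_0) = p(jP - B) - 2\Gamma.
\]
Add $g - \deg B$ general points to $B$. This gives an effective divisor $B'$ of
degree $g$, not containing $P$, with $H^1(\calO(B')) = 0$.

Expand $f_0$ in a uniformizer $z$ at a point $x$, and let $b$ and $\gamma$ be the
multiplicities of $x$ in $B'$ and $\Gamma$. If $z^i$ occurs with $p \nmid i$, then
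\[
i \geq -pb - 2\gamma + 1 \geq -pb - \gamma,
\]
because $\gamma \leq 1$. So the terms with exponent less than $-pb-\gamma$ add up to
a $p$-th power $w_x^p$, with $w_x = 0$ for almost all $x$. Since
$H^1(\calO(B')) = 0$, there is a rational function $w$ such that
$w - w_x \in \calO(B')_x$ for all $x$. Then $f_0 - w^p$ is a section of
$\calO(pB' + \Gamma)$. By Riemann--Roch, there is also a section $v$ of
$\calO(B'+P)$ with a pole at $P$. Put
\[
f = f_0 - w^p + v^p.
\]
The only zero of $df = df_0$ is $P$, which is a pole of $f$. Hence $f$ is \'etale
over $\AAA^1$. Its polar divisor is at most $p(B'+P) + \Gamma$, and
$\deg \Gamma = \frac{p}{2} \deg C - g + 1$. Therefore
\[
\deg f \leq p(g+1) + \frac{pg}{2} - g + 1,
\]
which is the upper bound.

For the lower bound, consider the map to $\mathcal{M}_g$ from the stack of covers
of degree $\nu$ in Lemma~\ref{lem:hurwitz}. Its nonempty fibres have dimension at
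least $2$, because we may compose a cover with any automorphism of $\AAA^1$, while a
curve of genus $g$ has finitely many automorphisms. So its image is not dense unless
\[
3g-3+2 \leq \frac{2g-2+2\nu}{p},
\]
that is, unless $\nu \geq (3p-2)g/2 - p/2 + 1$.
\end{proof}

\end{document}
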